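\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Gtwo}{{\mathrm{G}_2}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\dfn}[1]{\emph{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
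\newtheorem*{remark}{Remark}

\begin{document}
\title{Embedding into manifolds with torsion with nontrivial normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
We extend Conti's embedding theorem, for geometries defined by a differential graded algebra of forms, to submanifolds with nontrivial normal bundle. For parallel or nearly-parallel $\Gtwo$-structures and parallel $\Spin(7)$-structures the answer is complete: real analytic data along a manifold of any dimension extend if and only if the induced forms satisfy the structure equations. In particular, every oriented real analytic Riemannian $4$-manifold is coassociative in a manifold with holonomy $\Gtwo$ and Cayley in one with holonomy $\Spin(7)$, and every oriented real analytic Riemannian $n$-manifold is special Lagrangian in a manifold with holonomy $\SU(n)$.
\end{abstract}

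Which Riemannian manifolds occur as calibrated submanifolds of a manifold with special holonomy? Bryant \cite{Bryant:Calibrated} proved that a closed, oriented, real analytic $3$-manifold is always special Lagrangian in some Calabi-Yau threefold, and that a closed, oriented, real analytic $4$-manifold is coassociative in some $\Gtwo$-manifold provided its bundle $\Lambda^2_+$ is trivial. Robles and Salur \cite{RoblesSalur} treated associative submanifolds, and Cayley submanifolds with trivial $\Lambda^2_+$. Conti \cite{Conti} placed results of this kind in a common framework, which allows for torsion, and proved an abstract embedding theorem; one of its consequences is that compact, parallelizable, real analytic $n$-manifolds are special Lagrangian. Doicu \cite{Doicu} weakened parallelizability to orientability and vanishing Euler characteristic, leaving the general case open. For hypersurfaces, see \cite{ContiSalamon,AMM}.

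The topological hypotheses have a common origin. The Cartan-K\"ahler and Cauchy-Kovalevskaya theorems add one dimension at a time, so they need preferred normal directions along the whole submanifold; in \cite{Conti} the normal bundle is trivialized. The constructions we know of in the absence of such directions rely on symmetry, as in \cite{BryantSalamon,Stenzel}, or on a K\"ahler structure on the submanifold and a circle action on the fibres, as in \cite{Feix,Kaledin,Bielawski}.

\smallskip
In this paper we solve the equations in many normal directions at once. Our main result (Theorem~\ref{thm:abstract}) replaces the trivialization of the normal bundle with a filtration by subbundles of any rank, subject to a pointwise algebraic condition. It contains the abstract embedding theorem of \cite{Conti}, it is equivariant, and it lets the algebraic type of the tangent space vary from point to point. For $\Gtwo$, $\Spin(7)$, $\Sp(2)\Sp(1)$ and the two stable forms of $\PSU(3)$, the trivial filtration always satisfies the condition, and the embedding problem is solved with no hypothesis beyond analyticity (Theorem~\ref{thm:exceptional}). For $\SU(n)$ we cover the submanifolds whose tangent spaces span over $\C$, and their Sasakian analogues (Theorem~\ref{thm:sun}). It follows that the topological hypotheses in the calibrated embedding theorems above can all be dropped, and that one can even ask for full holonomy (Theorem~\ref{thm:calibrated}).

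The solution is a power series on the fibres of the normal bundle. Its convergence rests on an estimate of the same kind as the $\delta$-Poincar\'e estimate \cite{Sweeney}. The classical estimate uses a norm adapted to a basis, which makes no sense on a nontrivial bundle; we prove one for a norm invariant under the orthogonal group (Proposition~\ref{prop:estimate}). For an arbitrary algebra we do not show that Conti's regularity condition alone is enough when the normal bundle is nontrivial. In that generality we only obtain a formal solution; see the end of Section~\ref{sec:abstract}.

\section{Special holonomy and calibrated submanifolds}
\label{sec:calibrated}
We begin with the two most concrete results. Throughout, analytic means real analytic. Manifolds have no boundary and need not be compact; the ambient manifolds we construct are neighbourhoods of the submanifold, and are not claimed to be complete.

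\begin{theorem}
\label{thm:calibrated}
Let $(N,g)$ be a connected, oriented, analytic Riemannian manifold. Then $N$ embeds isometrically
\begin{itemize}
\item[(i)] as a special Lagrangian submanifold of a manifold with holonomy equal to $\SU(n)$, if $\dim N=n\geq2$;
\item[(ii)] as a coassociative submanifold of a manifold with holonomy equal to $\Gtwo$, if $\dim N=4$;
\item[(iii)] as a Cayley submanifold of a manifold with holonomy equal to $\Spin(7)$, if $\dim N=4$.
\end{itemize}
In each case $N$ is the fixed locus of an isometric involution. In (iii), the normal bundle can be any analytic oriented Euclidean bundle $\nu$ of rank four with an orientation-preserving analytic isometry $\Lambda^2_+\nu\cong\Lambda^2_+TN$, for instance $\nu=TN$.
\end{theorem}
None of the hypotheses on $(N,g)$ other than connectedness can be removed. A calibrated submanifold is oriented and minimal, and a Ricci-flat metric is analytic in harmonic coordinates \cite{DeTurckKazdan}, so the induced metric is analytic (see \cite[\S0]{Bryant:Calibrated}).

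Theorem~\ref{thm:calibrated} is an instance of a Cauchy problem. If $N$ is a submanifold of a manifold $M$ with a $G$-structure, then $E=TM|_N$ is a vector bundle with structure group $G$ that contains $TN$. The forms defining the structure restrict to $N$, and so do the equations they satisfy. For several geometries there is no other constraint on $E$.

\begin{theorem}
\label{thm:exceptional}
Consider one of the following geometries:
\begin{itemize}
\item $\Gtwo$-structures with $d\varphi=\lambda\psi$, $d\psi=0$, where $\psi=*\varphi$ and $\lambda\in\R$ is fixed;
\item $\Spin(7)$-structures or $\Sp(2)\Sp(1)$-structures with closed defining $4$-form;
\item $\PSU(3)$-structures with $d\rho=0$, or $\PSU(3)$-structures with $d{*\rho}=0$.
\end{itemize}
Let $N$ be an analytic manifold of any dimension, and $E\supset TN$ an analytic vector bundle with the corresponding structure group. Then $E$ is induced by an embedding of $N$ in a manifold with the given geometry if and only if the restrictions of the defining forms to $TN$ satisfy the given equations on $N$.
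\end{theorem}
The proofs are in Sections~\ref{sec:holonomy} and~\ref{sec:exceptional} respectively.

\section{Differential graded algebras and regular subspaces}
\label{sec:algebra}
We use the setting of \cite{Conti}. Let $T=\R^n$, let $G\subset\Or(T)$ be compact, and let $A\subset(\Lambda^*T^*)^G$ be a graded subalgebra. Let $f\colon A\to A$ be the restriction of a degree one derivation of $\Lambda^*T^*$, and assume $f^2=0$ on $A$. A \dfn{$G$-bundle} is a vector bundle $E=P\times_GT$ associated to an analytic principal bundle $P$. It has a metric, and each $\alpha\in A$ defines a section $\alpha_E$ of $\Lambda^*E^*$. A $G$-structure on $M$ is \dfn{integral} if $d\alpha_{TM}=(f\alpha)_{TM}$ for all $\alpha\in A$.

Given a subspace $U\subset T$ and $j=0,1$, let $K^j(U)\subset\Hom(A,\Lambda^*U^*)$ be the span of the maps
\[\alpha\mapsto\beta\wedge(v\hook\alpha)|_U,\qquad \beta\in\Lambda^{j+1}U^*,\ v\in T.\]
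Its elements are obtained by applying a derivation of degree $j$ and restricting to $U$, so they are determined by their values on generators of $A$. We set
\[c(U)=\dim K^0(U),\qquad b(U)=\dim K^1(U).\]
The space $K^1(U)$ is spanned by $U^*\wedge K^0(U)$, and $K^0(U)$ is the image of $\Hom(U,T)$ under the map $a\mapsto\kappa_a$, where
\[\kappa_a(\alpha)=\sum_i a^i\wedge(e_i\hook\alpha)|_U,\qquad a=\sum_i a^i\otimes e_i.\]
In the language of exterior differential systems, $c(U)$ is the number of polar equations and $b(T)$ is the codimension of the space of integral elements. Since skew-symmetrization maps $T^*\otimes\lie{so}(T)$ onto $\Lambda^2T^*\otimes T$, and $\lie g$ annihilates $A$,
\begin{equation}
\label{eqn:bbound}
b(T)\leq n\left(\dim\lie{so}(n)-\dim\lie g\right).
\end{equation}

The following is Cartan's inequality for a single step. It holds equally for complex subspaces of $T\otimes\C$, with complex dimensions.
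\begin{lemma}
\label{lemma:cartan}
If $U'=\ker\xi$ is a hyperplane in $U$, then $b(U)\geq b(U')+c(U')$. Equality holds if and only if every $\epsilon\in K^1(U)$ with $\xi\wedge\epsilon=0$ lies in $\xi\wedge K^0(U)$.
\end{lemma}
\begin{proof}
A form on $U$ vanishes on $U'$ exactly when its product with $\xi$ is zero. The restriction maps $K^j(U)\to K^j(U')$ are surjective. For $j=0$ this gives $\xi\wedge K^0(U)\cong K^0(U')$, and for $j=1$ the kernel contains $\xi\wedge K^0(U)$.
\end{proof}
When equality holds we say that $U'$ is \dfn{regular} in $U$. A flag $W_k\subset W_{k+1}\subset\dots\subset W_n=T$, with $\dim W_i=i$, is \dfn{ordinary} if each term is regular in the next. By Lemma~\ref{lemma:cartan}, every flag satisfies
\begin{equation}
\label{eqn:test}
b(T)\geq b(W_k)+c(W_k)+\dots+c(W_{n-1}),
\end{equation}
with equality precisely for the ordinary ones. For $k=0$ this is the notion used in \cite{Conti}, where a subspace is called relatively admissible if it belongs to such a flag.

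\begin{definition}
A chain of subspaces $U_0\subsetneq U_1\subsetneq\dots\subsetneq U_r=T$, of arbitrary dimensions, is \dfn{admissible} if every flag from $U_0$ to $T$ that refines it is ordinary.
\end{definition}
Equivalently, $U'$ is regular in $U''$ whenever $U_{i}\subset U'\subset U''\subset U_{i+1}$ and $\dim U''/U'=1$. An ordinary flag is an admissible chain. All these notions are $G$-invariant, so they make sense in the fibres of a $G$-bundle.

\begin{lemma}
\label{lemma:open}
Admissibility is an open condition on chains. The function $b$ is constant on a neighbourhood, in the Grassmannian, of each term of an admissible chain.
\end{lemma}
\begin{proof}
The functions $b$ and $c$ are ranks of continuous families of linear maps, hence lower semicontinuous. So \eqref{eqn:test} remains an equality near an ordinary flag, with each summand unchanged. By regularity the numbers $b(W_i)$ are also unchanged. It remains to note that the map from flags to chains is proper.
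\end{proof}

Polynomials on $U/W$ with values in $\Hom(A,\Lambda^*U^*)$ can be viewed as $A^*$-valued differential forms on $U$. In this sense we have a Poincar\'e lemma.
\begin{lemma}
\label{lemma:poincare}
Let $W\subset U$ be terms of an ordinary flag, and let $\epsilon$ be a homogeneous polynomial of degree $k-1\geq0$ on $U/W$ with values in $K^1(U)$. If $d\epsilon=0$ and the pullback of $\epsilon$ to $W$ is zero, then $\epsilon=d\kappa$ for a homogeneous polynomial $\kappa$ of degree $k$ on $U/W$ with values in $K^0(U)$.
\end{lemma}
\begin{proof}
We use induction on $\dim U/W$; if $U=W$, then $\epsilon=0$. Let $U'$ be the term of the flag before $U$, and take linear coordinates $(y',t)$ on $U/W$ with $U'=\{t=0\}$. The pullback of $\epsilon$ to $U'$ is $d\kappa'$ by induction. Lifting $\kappa'$ to a polynomial with values in $K^0(U)$ and subtracting its differential, we can assume that this pullback is zero.

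Write $\epsilon=t^j\epsilon_j(y')+O(t^{j+1})$. Then $dt\wedge\epsilon_j=0$: for $j=0$ this is our assumption, and for $j>0$ it follows from the coefficient of $t^{j-1}$ in $d\epsilon=0$. By regularity, $\epsilon_j=dt\wedge\kappa_j(y')$, with $\kappa_j$ homogeneous and $K^0(U)$-valued. Subtracting $d(t^{j+1}\kappa_j)/(j+1)$ from $\epsilon$ increases $j$. After at most $k$ steps we reach zero.
\end{proof}

That lemma uses one flag. The next one is where all the refinements of a chain are needed.
\begin{lemma}
\label{lemma:symbol}
Let $W\subset U$ be consecutive terms of an admissible chain. For $\xi\in(U/W)^*$, consider the complex
\[\Hom(U,T)\xrightarrow{\sigma(\xi)}K^1(U)\xrightarrow{\tau(\xi)}\Hom(A,\Lambda^*U^*),\]
where $\sigma(\xi)a=\xi\wedge\kappa_a$ and $\tau(\xi)\epsilon=\xi\wedge\epsilon$. It is exact for real $\xi\neq0$, and the rank of $\tau(\xi)$ is the same for all complex $\xi\neq0$.
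\end{lemma}
\begin{proof}
Exactness is the regularity of $\ker\xi$ in $U$. The rank of $\tau(\xi)$ is $b(\ker\xi)$, and we can assume $\dim U/W\geq2$. If $U''\supset W$ is a real subspace of codimension two in $U$, every real hyperplane $U'\supset U''$ of $U$ has $b(U')=b(U'')+c(U'')$. Any two real hyperplanes containing $W$ contain a common $U''$, so the rank has a constant value $q$ on real $\xi\neq0$. The minors of order $q+1$ then vanish identically, and the rank is at most $q$ for complex $\xi$. On the other hand, the real and imaginary parts of a complex $\xi\ne0$ vanish on some $U''$, and the complex form of Lemma~\ref{lemma:cartan} gives $b(\ker\xi)\geq b(U'')+c(U'')=q$.
\end{proof}

\section{An invariant norm on polynomials}
\label{sec:norm}
Fix $m\geq1$. Let $S_k$ be the space of complex homogeneous polynomials of degree $k$ in $\xi\in\R^m$, with the $L^2$ norm for the invariant probability measure on the unit sphere. Let $P_k$ be the space of complex homogeneous polynomials of degree $k$ in the dual variable $y$. We give $P_k$ the Hilbert norm dual to that of $S_k$ under the bilinear pairing
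\[\langle p,u\rangle=\frac1{k!}\,p(\partial_y)u.\]
This norm is invariant under $\Or(m)$ and under complex conjugation. For $u\in P_k$ and $p\in S_{k-1}$, and for $w\in P_{k-1}$ and $p'\in S_k$, we have
\begin{equation}
\label{eqn:transpose}
\langle p,\partial_{y_a}u\rangle=k\langle\xi_ap,u\rangle,\qquad
\langle p',(\eta\cdot y)w\rangle=\frac1k\langle\partial_\eta p',w\rangle.
\end{equation}
By the Riesz representation theorem, each $u\in P_k$ is a superposition of real plane waves:
\begin{equation}
\label{eqn:planewave}
u(y)=\int_{|\xi|=1}(\xi\cdot y)^k\mu(\xi)\,d\xi,\qquad\|\mu\|_{L^2}=\|u\|.
\end{equation}

Norms on the homogeneous parts of a series have been used for Cauchy problems on singular sets in \cite{EbenfeltRender}. The present choice is suggested by Banach's theorem \cite{Banach}, according to which polarization preserves the norm of a polynomial on a Hilbert space. What we need is an $L^2$ version, a Bernstein inequality with leading constant one.

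\begin{lemma}
\label{lemma:bernstein}
If $p\in S_k$ and $\eta\in\R^m$ is a unit vector, then $\|\partial_\eta p\|^2\leq k(k+m-1)\|p\|^2$.
\end{lemma}
\begin{proof}
The case $m=1$ is clear. Otherwise take $p$ real and $\eta=e_1$, put $x=\xi_1$, and let $\nabla$, $\Delta$ be the gradient and Laplacian of the sphere. There $\partial_\eta p=kxp+\langle\nabla x,\nabla p\rangle$, $|\nabla x|^2=1-x^2$ and $\operatorname{div}(x\nabla x)=1-mx^2$. Squaring and integrating the mixed term by parts,
\begin{equation}
\label{eqn:bern1}
\|\partial_\eta p\|^2\leq\int\left(k^2x^2-k(1-mx^2)\right)p^2+\int(1-x^2)|\nabla p|^2.
\end{equation}
The function $\xi_ip$ is a sum of spherical harmonics of degree at most $k+1$, and $\Delta\xi_i=-(m-1)\xi_i$. Therefore
\[\int\xi_i^2|\nabla p|^2+(m-1)\int\xi_i^2p^2=\int|\nabla(\xi_ip)|^2\leq(k+1)(k+m-1)\int\xi_i^2p^2.\]
Summing over $i\geq2$ bounds the last integral in \eqref{eqn:bern1} by $k(k+m)\int(1-x^2)p^2$. The terms in $x^2$ cancel, leaving $k(k+m-1)\int p^2$.
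\end{proof}

\begin{lemma}
\label{lemma:algebra}
For $u\in P_j$, $w\in P_l$ and $y\in\C^m$,
\[|u(y)|\leq\|u\|\,|y|^j,\qquad\|\partial_{y_a}u\|\leq j\|u\|,\qquad\|uw\|\leq2^m\|u\|\,\|w\|.\]
\end{lemma}
\begin{proof}
The first two follow from \eqref{eqn:planewave} and \eqref{eqn:transpose}. For the third, assume $j\leq l$. By \eqref{eqn:transpose} and Lemma~\ref{lemma:bernstein}, multiplication by $\eta\cdot y$, with $\eta$ a real unit vector, has norm at most $(1+(m-1)/k)^{1/2}$ from $P_{k-1}$ to $P_k$. Hence
\[\|(\eta\cdot y)^jw\|\leq\left(1+\frac{m-1}{l+1}\right)^{j/2}\|w\|\leq2^m\|w\|.\]
Now decompose $u$ as in \eqref{eqn:planewave}, and use $\|\mu\|_{L^1}\leq\|\mu\|_{L^2}$.
\end{proof}

We can now invert overdetermined operators with the gain of a full derivative. Tensor products carry the Hilbert norm.
\begin{proposition}
\label{prop:estimate}
Let $F_0\xrightarrow{\sigma(\xi)}F_1\xrightarrow{\tau(\xi)}F_2$ be a complex of finite-dimensional Hermitian spaces depending linearly on $\xi\in\C^m$. Suppose that it is exact for real $\xi\neq0$, and that $\tau(\xi)$ has constant rank for complex $\xi\neq0$. Then there is a constant $C$ such that, for all large $k$, every $\epsilon\in P_{k-1}\otimes F_1$ with $\tau(\partial_y)\epsilon=0$ can be written as
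\[\epsilon=\sigma(\partial_y)s,\qquad s\in P_k\otimes F_0,\qquad\|s\|\leq\frac Ck\|\epsilon\|.\]
\end{proposition}
\begin{proof}
Let $\sigma^t$ and $\beta=\tau^t$ be the transposed matrices, acting on polynomials in $\xi$ by multiplication. We claim that for large $l$
\begin{equation}
\label{eqn:dual}
\dist\left(p,\beta(S_{l-1}\otimes F_2^*)\right)\leq C\|\sigma^tp\|,\qquad p\in S_l\otimes F_1^*.
\end{equation}
Assume this for $l=k-1$. By \eqref{eqn:transpose}, $\epsilon$ annihilates the image of $\beta$, so $\sigma^tp\mapsto\langle p,\epsilon\rangle$ is a well-defined functional of norm at most $C\|\epsilon\|$. Extend it to an element $s'\in P_k\otimes F_0$ with the same norm. Then $\sigma(\partial_y)s'=k\epsilon$, as required.

Let $q$ be the rank of $\beta(\xi)$. If $q=0$, then $\sigma^t(\xi)$ is injective on the sphere and \eqref{eqn:dual} is clear. Otherwise, let $D$ be a minor of $\beta$ of order $q$, and $Q$ the adjugate of the corresponding submatrix, extended by zero. Since the minors of order $q+1$ vanish, $\beta Q\beta=D\beta$. The minors of order $q$ have no common zero except the origin, so by the Nullstellensatz the ideal they generate contains all monomials $\xi^\gamma$ of some degree $d\geq q$. Thus there are homogeneous polynomial matrices $Q_\gamma$ of degree $d-1$ such that
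\[R_\gamma=\xi^\gamma-\beta Q_\gamma\quad\text{satisfies}\quad R_\gamma\beta=0,\qquad|\gamma|=d.\]
On the real sphere, $\sigma^t(\xi)$ has constant rank and its kernel $\im\beta(\xi)$ is annihilated by $R_\gamma(\xi)$. By compactness $|R_\gamma(\xi)w|\leq C|\sigma^t(\xi)w|$ there, and so $\|R_\gamma p\|\leq C\|\sigma^tp\|$.

Iterating Euler's identity gives
\[\sum_{|\gamma|=d}\frac{d!}{\gamma!}\,\partial^\gamma(\xi^\gamma p)=(l+m)(l+m+1)\dotsm(l+m+d-1)\,p,\]
where the factor on the right is at least $l^d$. Since $\beta$ is linear in $\xi$,
\[\partial^\gamma(\xi^\gamma p)=\beta\,\partial^\gamma(Q_\gamma p)+\partial^\gamma(R_\gamma p)+\sum_a\gamma_a(\partial_a\beta)\,\partial^{\gamma-e_a}(Q_\gamma p).\]
The first term is in the image of $\beta$. By Lemma~\ref{lemma:bernstein}, the other two have norms at most $Cl^d\|\sigma^tp\|$ and $Cl^{d-1}\|p\|$. Hence
\[\dist(p,\im\beta)\leq C\|\sigma^tp\|+\frac Cl\|p\|.\]
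Because $\sigma^t\beta=0$, it suffices to prove \eqref{eqn:dual} for $p$ orthogonal to $\im\beta$. Then the left-hand side is $\|p\|$, and the last term can be absorbed when $l$ is large.
\end{proof}

\section{The abstract embedding theorem}
\label{sec:abstract}
\begin{definition}
An \dfn{initial datum} is an analytic manifold $N$ with a $G$-bundle $E$ containing $TN$ as an analytic subbundle, such that
\begin{equation}
\label{eqn:constraint}
d(\alpha_E|_{TN})=(f\alpha)_E|_{TN},\qquad\alpha\in A.
\end{equation}
An \dfn{embedding} of $(N,E)$ is an analytic manifold $M$ with an integral analytic $G$-structure, containing $N$ as a closed submanifold, together with an isomorphism of $G$-bundles $TM|_N\cong E$ which is the identity on $TN$.
\end{definition}
Condition \eqref{eqn:constraint} is clearly necessary for an embedding to exist. A \dfn{symmetry} of $(N,E)$ is an analytic isometric automorphism $\gamma$ of $E$ which covers a diffeomorphism of $N$, restricts to its differential on $TN$, and satisfies $\gamma^*\alpha_E=(\ell_\gamma\alpha)_E$ for some linear map $\ell_\gamma\colon A\to A$ commuting with $f$. Such an $\ell_\gamma$ is an isometry.

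\begin{theorem}
\label{thm:abstract}
Let $(N,E)$ be an initial datum. Suppose there are analytic subbundles
\[TN=E_0\subset E_1\subset\dots\subset E_r=E\]
whose fibres form an admissible chain at each point. Then $(N,E)$ has an embedding $M$. If a compact Lie group acts analytically by symmetries that preserve the $E_i$, then $M$ can be chosen so that the action extends, with $\gamma^*\alpha_{TM}=(\ell_\gamma\alpha)_{TM}$.
\end{theorem}
In the abstract embedding theorem of \cite{Conti}, one has $E=P_H\times_HT$, where $H\subset G$ acts trivially on $W^\perp$ and $W$ belongs to an ordinary flag. The terms of this flag that contain $W$ are $H$-invariant, so they define subbundles $E_i$. That theorem is therefore the case of Theorem~\ref{thm:abstract} in which the tangent spaces have constant type and each $E_{i+1}/E_i$ is a trivial line bundle.

We shall use the fact that an analytic vector bundle is a subbundle of a trivial one; this follows by embedding its total space in Euclidean space \cite{Grauert} and differentiating along the zero section. By orthogonal projection, the bundle has an analytic connection, and an analytic section through any given point.

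Set $B=E_1$, and let $\pi\colon\nu\to N$ be the orthogonal complement of $TN$ in $B$, of rank $m$. An analytic connection on $\nu$ identifies the tangent bundle of its total space with $\pi^*B$. A section $\theta$ of $\pi^*\Hom(B,E)$ then pulls each $\alpha_E$ back to a differential form $\theta^*\alpha$, and we define a section $\Err(\theta)$ of $\pi^*\Hom(A,\Lambda^*B^*)$ by
\[\Err(\theta)(\alpha)=d\theta^*\alpha-\theta^*(f\alpha).\]
We expand along the fibres as $\theta=\sum\theta_k$, where $\theta_k$ is a section of $S^k\nu^*\otimes\Hom(B,E)$, and we take $\theta_0$ to be the inclusion. The symbol $\sigma$ of Lemma~\ref{lemma:symbol}, for the pair $T_xN\subset B_x$, defines bundle maps
\[\sigma_k=\sigma(\partial_y)\colon S^k\nu^*\otimes\Hom(B,E)\to S^{k-1}\nu^*\otimes\Hom(A,\Lambda^*B^*),\]
where $y$ is the fibre variable. These bundles have metrics given by Section~\ref{sec:norm}.

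\begin{proposition}
\label{prop:step}
Under the hypotheses of Theorem~\ref{thm:abstract}, there is an analytic solution $\theta$ of $\Err(\theta)=0$ near the zero section of $\nu$, with $\theta_0$ the inclusion. The kernel of $\sigma_2$ is an analytic vector bundle. For each analytic section $s$ of it there is such a solution $\theta^s$, with
\[\theta^s=\theta+s+O(|y|^3),\]
and $\theta^s$ is invariant under every symmetry that preserves $B$, the connection and $s$.
\end{proposition}
\begin{proof}
Take local coordinates $x$ on $N$, analytic orthonormal frames of $\nu$ and $B$, and an analytic $G$-frame $e_i$ of $E$. Writing $\theta=\theta_0+v$ as a matrix,
\begin{multline}
\label{eqn:local}
\Err(\theta)=\sum_a\sigma^a(x)\,\partial_{y_a}v+\sum_aH^a(x,y,v)\,\partial_{y_a}v\\
+\sum_iH'^{\,i}(x,y,v)\,\partial_{x_i}v+H''(x,y,v).
\end{multline}
Here $\sigma(\xi)=\sum\sigma^a\xi_a$, the functions $H^a,H'^{\,i},H''$ are polynomial in $(y,v)$ with coefficients analytic in $x$, and $H^a(x,0,0)=0$. In particular, adding to $\theta$ a homogeneous term $\theta_k$ of degree $k\geq1$ changes $\Err(\theta)$ by $\sigma_k\theta_k+O(|y|^k)$. The proof has three steps.

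\smallskip
(\emph{i}) \emph{The formal solution.} By Lemma~\ref{lemma:open}, the spaces $K^1(B_x)$ form a vector bundle $K^1(B)$. Let $Z_k\subset S^{k-1}\nu^*\otimes K^1(B)$ be the kernel of $\tau(\partial_y)$ if $k\geq2$, and the kernel of restriction to $TN$ if $k=1$. By Lemma~\ref{lemma:poincare}, $Z_k=\im\sigma_k$. Being both the kernel and the image of a bundle map, $Z_k$ has locally constant rank; hence so does $\sigma_k$. Let $L_k$ be the map that projects orthogonally on $Z_k$ and then takes the preimage of least norm under $\sigma_k$. It is an analytic bundle map.

Suppose that $\vartheta=\theta_0+\dots+\theta_{k-1}$ satisfies $\Err(\vartheta)=O(|y|^{k-1})$, which is no condition for $k=1$. We claim that the term $\epsilon_k$ of degree $k-1$ in $\Err(\vartheta)$ lies in $Z_k$. Indeed,
\[d\vartheta^*\alpha=\sum_id\vartheta^i\wedge\vartheta^*(e_i\hook\alpha),\]
and $\vartheta^*(f\alpha)$ has the same shape with other two-forms in place of the $d\vartheta^i$, because $f$ is the restriction of a derivation. So at each point near $N$, where $\vartheta$ is injective, $\Err(\vartheta)$ lies in the pullback by $\vartheta$ of $K^1(\im\vartheta)$. These spaces have constant dimension by Lemma~\ref{lemma:open}, so they vary continuously. Letting $t\to0$ in $t^{1-k}\Err(\vartheta)(x,ty)$, we see that $\epsilon_k$ takes values in $K^1(B)$. If $k=1$, its restriction to $TN$ vanishes by \eqref{eqn:constraint}. If $k\geq2$, we use $f^2=0$, which gives
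\[d\left(\Err(\vartheta)(\alpha)\right)=-\Err(\vartheta)(f\alpha).\]
The terms of degree $k-2$ in this identity read $\tau(\partial_y)\epsilon_k=0$. This proves the claim.

We can therefore set $\theta_k=-L_k\epsilon_k$, adding $s$ when $k=2$, and obtain $\Err(\vartheta+\theta_k)=O(|y|^k)$. The result is a formal solution with analytic coefficients defined on all of $N$. It depends only on the datum, $B$, the connection and $s$, so it has the stated invariance. Its convergence is a local question near a point $x^0\in N$.

\smallskip
(\emph{ii}) \emph{A uniform bound.} We show that the $L_k$ extend holomorphically to a complex neighbourhood of $x^0$ independent of $k$, on which
\begin{equation}
\label{eqn:Lbound}
\|L_k(x)\|\leq C/k.
\end{equation}
In our frames, the operators
\[X_k(x)=\sum_a\sigma^a(x)\otimes\frac{\partial_{y_a}}k,\qquad X_k^\dagger(x)=\sum_a\sigma^a(x)^t\otimes\left(\frac{\partial_{y_a}}k\right)^*\]
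act between Hilbert spaces independent of $x$. For real $x$ they are $\sigma_k/k$ and its adjoint. By Lemma~\ref{lemma:algebra}, they are holomorphic, bounded and Lipschitz on a complex ball about $x^0$, uniformly in $k$. Put $Y_k=X_kX_k^\dagger$. By Lemma~\ref{lemma:symbol} and Proposition~\ref{prop:estimate}, there is a $\lambda>0$ such that the nonzero eigenvalues of $Y_k(x^0)$ are at least $2\lambda$ for all large $k$; decreasing $\lambda$, this holds for all $k$. On a smaller ball, still independent of $k$, the resolvent of $Y_k(x)$ is then uniformly bounded on the circle $|\zeta|=\lambda$.

The number of eigenvalues inside the circle is constant on this ball. For real $x$ the rank of $Y_k(x)$ is constant too, so these eigenvalues are all zero. Consequently, for real $x$,
\[L_k(x)=\frac1k\,X_k^\dagger(x)\,\frac1{2\pi i}\oint_{|\zeta|=\lambda}(Y_k(x)-\zeta)^{-1}\frac{d\zeta}\zeta.\]
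The right-hand side is the required extension.

\smallskip
(\emph{iii}) \emph{Convergence.} We use the method of majorants, in the form employed in \cite{GerardTahara,Bielawski}. Choose a polydisc $\max|x_i-x_i^0|<\varrho\leq1$ on which \eqref{eqn:Lbound} holds, and on which $s$ and the coefficients in \eqref{eqn:local} are holomorphic and bounded. Put $\delta(x)=\varrho-\max|x_i-x^0_i|$. For a holomorphic function $w$ on the polydisc with values in $P_j$, let
\[|w|_q=2^m\sup_x\delta(x)^q\|w(x)\|,\]
and for matrices take the maximum over the entries. Lemma~\ref{lemma:algebra} and Cauchy's inequality on discs of radius $\delta(x)/(q+1)$ give, for $q,q'\geq0$,
\begin{gather*}
|ww'|_{q+q'}\leq|w|_q|w'|_{q'},\qquad|w|_{q+1}\leq|w|_q,\qquad|\partial_{y_a}w|_q\leq j|w|_q,\\
|\partial_{x_i}w|_{q+1}\leq3(q+1)|w|_q\quad(q\geq1).
\end{gather*}

Set $t_k=|\theta_k|_k$ and $t(z)=\sum_{k\geq1}t_kz^k$. There is a polynomial $\Phi(z,t)$ with nonnegative coefficients and the following property: after substituting $v=\sum_{k\geq1}\theta_k$, the part of degree $j$ of each of $H^a,H'^{\,i},H''$ has norm $|\cdot|_j$ at most $\phi_j$, the coefficient of $z^j$ in $\Phi(z,t(z))$. Now $\epsilon_k$ is the part of degree $k-1$ in the last three terms of \eqref{eqn:local}. Since $H^a$ has no term of degree zero, \eqref{eqn:Lbound} gives
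\[t_k\leq\frac Ck\left(\sum_{j=1}^{k-1}\phi_{k-j}\,j\,t_j+\sum_{j=1}^{k-1}\phi_{k-1-j}\,(j+1)\,t_j+\phi_{k-1}\right),\]
with the additional term $|s|_2$ when $k=2$. The right-hand side involves only $t_1,\dots,t_{k-1}$; in particular all the $t_k$ are finite. As $j+1\leq k$, we can enlarge $C$ so that $t(z)$ is majorized coefficientwise by $\Psi(z,t(z))$, where
\[\Psi(z,t)=C\left((\Phi(z,t)-\Phi(0,0))\,t+z\,\Phi(z,t)(t+1)+z^2\right).\]
This polynomial has nonnegative coefficients, and $\Psi(0,0)=\partial_t\Psi(0,0)=0$. By the implicit function theorem, $\hat t=\Psi(z,\hat t)$ has a convergent solution $\hat t(z)=\sum_{k\geq1}\hat t_kz^k$, and induction on $k$ gives $t_k\leq\hat t_k$. By Lemma~\ref{lemma:algebra}, the entries of $\theta_k(x,y)$ are bounded by $\hat t_k\,\delta(x)^{-k}|y|^k$. Hence the series converges uniformly on a complex neighbourhood of $(x^0,0)$, and its sum solves $\Err(\theta)=0$.
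\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
We argue by induction on $r$, the case $r=0$ being trivial. Let $\theta$ be given by Proposition~\ref{prop:step}, on a neighbourhood $N'$ of $N$ in $\nu$ where it is injective. Identifying $TN'$ with its image under $\theta$, the equation $\Err(\theta)=0$ says that $(N',\pi^*E)$ is an initial datum. Along $N$, the subbundles
\[\theta(TN')+\pi^*(E_j\cap E_1^\perp),\qquad1\leq j\leq r,\]
coincide with the $E_j$. After shrinking $N'$, they form an admissible chain at each point, by Lemma~\ref{lemma:open}. By induction $(N',\pi^*E)$ has an embedding, and this is also an embedding of $(N,E)$.

In the presence of a compact group, make the connection invariant by averaging and take $N'$ invariant. Then $\theta$ is invariant, and the group acts by symmetries of the new datum.
\end{proof}

\begin{remark}
Some hypothesis on the tangent spaces is needed. Let $N$ be an analytic almost-K\"ahler $4$-manifold which is not K\"ahler, and let $E$ be the sum of $TN$ and the canonical bundle. This is an $\SU(3)$-bundle; its K\"ahler form is closed on $N$, and its complex volume form restricts to zero. An embedding in a Calabi-Yau manifold would make $N$ a complex submanifold, which is impossible. Analyticity cannot be dropped either, even for hypersurfaces \cite{Bryant:NonEmbedding}.
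\end{remark}

\begin{remark}
Suppose only that each $T_xN$ is the first term of some ordinary flag, as happens when it is relatively admissible. Step (\emph{i}) above applies with $B=E$, since it uses Lemma~\ref{lemma:open} only for the constancy of $b$ near $B_x$, which is now automatic. So a formal solution along $N$ exists, whatever the normal bundle. We do not know whether, in this generality, there is always a convergent one.
\end{remark}

\section{The exceptional structure groups}
\label{sec:exceptional}
Fix generators of $A$, of positive degrees $p_1,\dots,p_h$. Evaluation on the generators gives
\begin{equation}
\label{eqn:free}
c(U)\leq\sum_i\binom{\dim U}{p_i},\qquad b(U)\leq\sum_i\binom{\dim U}{p_i+1}.
\end{equation}
We call $U$ \dfn{free} if the first inequality is an equality, that is, if $K^0(U)=\bigoplus_i\Lambda^{p_i}U^*$. The second is then an equality as well, and all subspaces of $U$ are free. By Pascal's rule, \eqref{eqn:free} and Lemma~\ref{lemma:cartan}, a free hyperplane of any subspace is regular in it. For a single generator, this is the argument used for $E$-stable forms in \cite{Conti}.

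\begin{lemma}
\label{lemma:exceptional}
For each geometry in Theorem~\ref{thm:exceptional}, let $A$ be generated by the forms appearing in its equations. Then every flag in $T$ is ordinary.
\end{lemma}
\begin{proof}
In dimension eight it suffices to show that every hyperplane is free. The forms $\rho$ and $*\rho$ are stable \cite{Hitchin}, meaning that $T$ itself is free. The groups $\Spin(7)$ and $\Sp(2)\Sp(1)$ are transitive on hyperplanes, and their $4$-forms restrict to stable forms on a hyperplane (see also \cite{Conti}). Indeed, up to rescaling, in both cases the restriction to $\R^4\oplus\R^3$ is
\[\mathrm{vol}_{\R^4}\pm(\omega_1\wedge e^{67}+\omega_2\wedge e^{75}+\omega_3\wedge e^{56}),\]
with $\omega_i$ the standard self-dual forms. This is the $4$-form of the compact or the split form of $\Gtwo$, whose orbit is open.

For $\Gtwo$, Bryant \cite{Bryant:Exceptional,Bryant:Calibrated} showed that there is a flag with $c(W_0)+\dots+c(W_6)=49$. By \eqref{eqn:free}, the numbers $c(W_0),\dots,c(W_5)$ are at most $0,0,0,1,5,15$. Moreover $c(W_6)\leq49-14-7=28$, because the kernel of $\lie{gl}(T)\to K^0(W_6)$ contains $\lie g_2\oplus\Hom(T/W_6,T)$. These bounds add up to $49$, so all are attained; in particular $W_5$ is free. Since $\Gtwo$ is transitive on subspaces of dimension five, and on those of dimension six, every flag starting at $0$ has the same numbers $c(W_i)$. As $b(T)\leq49$ by \eqref{eqn:bbound}, equality holds in \eqref{eqn:test}.
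\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
In dimension eight we take $f=0$. For $\Gtwo$, the operator $f\varphi=\lambda\psi$, $f\psi=0$ is the restriction of the derivation that sends $e^i$ to a suitable multiple of $e_i\hook\varphi$. The condition in the statement is \eqref{eqn:constraint}. If $TN=E$ there is nothing to prove. Otherwise the chain $TN\subset E$ is admissible by Lemma~\ref{lemma:exceptional}, and Theorem~\ref{thm:abstract} applies with $r=1$.
\end{proof}

\section{The structure group $\SU(n)$}
\label{sec:sun}
Let $T=\C^n$, $n\geq2$, with complex structure $J$, and let $A$ be generated by the K\"ahler form $F$ and the real and imaginary parts of the complex volume form $\Omega$. A particular ordinary flag was constructed in \cite{Conti}; we need a whole family of them.

\begin{lemma}
\label{lemma:sun}
If $W\subsetneq T$ satisfies $W+JW=T$, then the chain $W\subset T$ is admissible. Moreover $b(T)=2n(n^2-n+1)$.
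\end{lemma}
\begin{proof}
Let $U$ be a real subspace of codimension $j$ with $U+JU=T$, where $1\leq j\leq n$. We claim that
\begin{equation}
\label{eqn:csun}
c(U)=2+2n(n-j)+n^2-\binom{j+1}2.
\end{equation}
Choose complex linear coordinates, not necessarily unitary, in which $U=\R^j\times\C^{n-j}$. The forms $dz^1,\dots,dz^n,d\bar z^{j+1},\dots,d\bar z^n$ are a basis of $U^*\otimes\C$. For $a\in\Hom(U,T)$, write
\[dz^i\circ a=\sum_lp^i_l\,dz^l+\sum_{l>j}q^i_l\,d\bar z^l,\]
with arbitrary complex coefficients. Then
\[\kappa_a(\Omega)=(\tr p)\,\Omega+\sum_i\sum_{l>j}q^i_l\,d\bar z^l\wedge(\partial_{z^i}\hook\Omega).\]
These forms fill a space of real dimension $2+2n(n-j)$, and $\kappa_a(\Omega)=0$ exactly when $a$ is the restriction of an element of $\lie{sl}(n,\C)$. For such $a$, the form $\kappa_a(F)$ ranges over the restrictions to $U$ of the real $(1,1)$-forms with zero trace relative to $F$.

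A real $(1,1)$-form vanishes on $U$ if and only if its Hermitian matrix consists of a real symmetric $j\times j$ block and zeros. Some of these forms have nonzero trace, namely the nonzero semidefinite ones. So the trace-free forms have the same restrictions as all real $(1,1)$-forms, and these restrictions fill a space of dimension $n^2-\binom{j+1}2$. This proves \eqref{eqn:csun}.

Now $W$ contains an $n$-dimensional subspace $W_n$ with $W_n+JW_n=T$. By \eqref{eqn:csun}, $c(W_n)=2+\binom n2$, so $W_n$ is free and $b(W_n)=\binom n3$. For any flag starting at $W_n$, the right-hand side of \eqref{eqn:test} is therefore
\[\binom n3+2n+n^2(n-1)+n^3-\binom{n+2}3=2n(n^2-n+1).\]
This is the upper bound for $b(T)$ in \eqref{eqn:bbound}. Hence every such flag is ordinary.
\end{proof}

In odd dimension, let $T=T_0\oplus\R$ with $T_0=\C^n$, and add to the generators the unit one-form $\eta$ with kernel $T_0$.

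\begin{theorem}
\label{thm:sun}
Let $G=\SU(n)$, $n\geq2$, and let $f$ be any operator as in Section~\ref{sec:algebra}. An initial datum $(N,E)$ has an embedding in each of the following cases:
\begin{itemize}
\item[(i)] $T=\R^{2n}$ and $TN+J(TN)=E$;
\item[(ii)] $T=\R^{2n+1}$, $TN\subset\ker\eta$ and $TN+J(TN)=\ker\eta$.
\end{itemize}
\end{theorem}
\begin{proof}
Case (i) follows from Lemma~\ref{lemma:sun} and Theorem~\ref{thm:abstract}. For (ii) we use the chain $TN\subset\ker\eta\subset E$, omitting a repeated term. If $U\subset T_0$, the new generator adds a direct summand $\Lambda^{j+1}U^*$ to $K^j(U)$. By Pascal's rule, regularity inside $T_0$ is the same as in the even-dimensional case. As for the last step, the stabilizer of $F$ and $\Omega$ in $\lie{gl}(T_0)$ is $\lie{su}(n)$, so
\[c(T_0)=2n+3n^2+1,\qquad b(T_0)=\binom{2n}2+2n(n^2-n+1).\]
The sum is $(2n+1)(n^2+n+1)$, which is the bound \eqref{eqn:bbound} for $b(T)$. So $T_0$ is regular in $T$, and the chain is admissible.
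\end{proof}
Case (i) includes Calabi-Yau and nearly-K\"ahler geometry. Case (ii) includes Einstein-Sasaki geometry, for which
\[f\eta=2F,\qquad fF=0,\qquad f\Omega=i(n+1)\,\eta\wedge\Omega;\]
this operator is induced by the derivation with $\eta\mapsto2F$ and $dz^l\mapsto i\frac{n+1}n\eta\wedge dz^l$. A submanifold is special Legendrian if $\eta$ restricts to zero and $\Omega$ to the volume form.

\begin{corollary}
Every oriented analytic Riemannian manifold of dimension $n\geq2$ embeds isometrically as a special Legendrian submanifold of an Einstein-Sasaki manifold of dimension $2n+1$.
\end{corollary}
\begin{proof}
Take $E=(TN\otimes\C)\oplus\R$, with the structure given by $\SO(n)\subset\SU(n)$. The forms $\eta$ and $F$ vanish on $TN$ and $\Omega$ has top degree, so \eqref{eqn:constraint} holds.
\end{proof}

\section{Calibrated embeddings with full holonomy}
\label{sec:holonomy}
We conclude with the proof of Theorem~\ref{thm:calibrated}. Let $G$ be $\SU(n)$, $\Gtwo$ or $\Spin(7)$, let $f=0$, and let $W\subset T$ be a special Lagrangian, coassociative or Cayley subspace accordingly. By \cite{HarveyLawson}, the group $H\subset G$ preserving $W$ and its orientation is as follows. In the first case it is $\SO(n)$, with $W^\perp\cong W$. In the second it is $\SO(4)$, with $W^\perp\cong\Lambda^2_+W$. In the third it consists of the pairs in $\SO(W)\times\SO(W^\perp)$ that act in the same way on $\Lambda^2_+W\cong\Lambda^2_+W^\perp$.

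The reflection which is $1$ on $W$ and $-1$ on $W^\perp$ maps each generator of $A$ to plus or minus itself, and so normalizes $G$. Its $(-1)$-eigenspace in $\lie g\subset\Lambda^2T$ is
\[\lie m=\lie g\cap(W\wedge W^\perp).\]
This is the isotropy representation of the irreducible symmetric space $G/H$. So it is an irreducible real representation of $H$, and it generates the simple Lie algebra $\lie g$.

\begin{lemma}
\label{lemma:decomposable}
The space $\lie m\otimes\C$ has a basis of elements $\xi\wedge a$, with $\xi\in W^\perp\otimes\C$ and $a\in W\otimes\C$.
\end{lemma}
\begin{proof}
The span of such elements of $\lie m\otimes\C$ is invariant under $H$ and conjugation, so it suffices to find a nonzero one. For $\SU(n)$, take $\xi\wedge J\xi$, with $\xi\in W^\perp\otimes\C$ nonzero and $\xi\cdot\xi=0$; it has type $(1,1)$ and zero trace. The other cases reduce to this one. For $\Gtwo$, the stabilizer $\SU(3)$ of a unit vector $e\in W$ has $W^\perp$ as a Lagrangian subspace of $e^\perp$, with $JW^\perp\subset W$. For $\Spin(7)$, we can take $W$ to be special Lagrangian for $\SU(4)\subset\Spin(7)$.
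\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:calibrated}]
Let $\nu$ be $TN$ in case (i), $\Lambda^2_+TN$ in case (ii), and the given bundle in case (iii). By the description of $H$, the sum $E=TN\oplus\nu$ is a $G$-bundle in which $TN$ is calibrated and has the metric $g$. Each generator of $A$ restricts on $N$ to zero or to a form of top degree, so $(N,E)$ is an initial datum. The reflection in $TN$ is a symmetry. The chain $TN\subset E$ is admissible by Lemmas~\ref{lemma:exceptional} and~\ref{lemma:sun}.

We apply Proposition~\ref{prop:step} with $B=E$. For each invariant analytic section $s$ of $\ker\sigma_2$, the solution $\theta^s$ defines a $G$-structure with closed defining forms on a connected invariant neighbourhood of $N$ in $\nu$. Its holonomy is thus contained in $G$. The zero section is calibrated, has the metric $g$, and is the fixed locus of the isometry $y\mapsto-y$. It remains to choose $s$ so that the holonomy is all of $G$.

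Fix $x\in N$, and let $Y$ be the space of invariant elements in the fibre of $\ker\sigma_2$ at $x$. By averaging, each element of $Y$ is the value of an invariant analytic section. Passing from $\theta$ to $\theta^s$ changes the metric by $s+s^t+O(|y|^3)$. So the curvature operator at $x$ is
\[R_0+\mathcal R(s(x)),\]
where $R_0$ is fixed and $\mathcal R$ is the linearized curvature, which we extend to $Y\otimes\C$. These operators take values in $\lie g\otimes\C$.

Let $\xi\wedge a\in\lie m\otimes\C$ be as in Lemma~\ref{lemma:decomposable}, and identify vectors with one-forms. For $\alpha\in A$ we have $\xi\wedge(a\hook\alpha)=a\wedge(\xi\hook\alpha)$, whence $\xi\wedge a\wedge(a\hook\alpha)=0$. This says that $(\xi\cdot y)^2\,a\otimes a$ lies in the kernel of $\sigma_2$. It is invariant, so it belongs to $Y\otimes\C$. The formula
\[2R_{ijkl}=\partial_j\partial_kh_{il}+\partial_i\partial_lh_{jk}-\partial_i\partial_kh_{jl}-\partial_j\partial_lh_{ik}\]
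for the curvature of a variation $h$ shows that its image under $\mathcal R$ is a nonzero multiple of $(\xi\wedge a)\otimes(\xi\wedge a)$. Summing over a basis, we obtain $s_*\in Y\otimes\C$ such that the image of $\mathcal R(s_*)$ is $\lie m\otimes\C$.

The condition that the image of an operator $\Lambda^2T\otimes\C\to\lie g\otimes\C$ generate the Lie algebra is Zariski open and invariant under scaling. It holds for $\mathcal R(s_*)$, and therefore for $R_0+\mathcal R(ts_*)$ when $t$ is large. So it holds on a nonempty Zariski open subset of $Y\otimes\C$, and this subset contains real points. For a corresponding section $s$, the holonomy algebra contains the image of the curvature at $x$, and hence equals $\lie g$. Since $G$ is connected, the holonomy group is $G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMM} B.~Ammann, A.~Moroianu and S.~Moroianu, The Cauchy problems for Einstein metrics and parallel spinors, \emph{Comm. Math. Phys.} 320 (2013), 173--198.
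\bibitem{Banach} S.~Banach, \"Uber homogene Polynome in $(L^2)$, \emph{Studia Math.} 7 (1938), 36--44.
\bibitem{Bielawski} R.~Bielawski, Ricci-flat K\"ahler metrics on canonical bundles, arXiv:math/0006144.
\bibitem{Bryant:Exceptional} R.~L. Bryant, Metrics with exceptional holonomy, \emph{Ann. of Math.} 126 (1987), 525--576.
\bibitem{Bryant:Calibrated} R.~L. Bryant, Calibrated embeddings in the special Lagrangian and coassociative cases, \emph{Ann. Global Anal. Geom.} 18 (2000), 405--435.
\bibitem{Bryant:NonEmbedding} R.~L. Bryant, Nonembedding and nonextension results in special holonomy, arXiv:1205.7023.
\bibitem{BryantSalamon} R.~L. Bryant and S.~Salamon, On the construction of some complete metrics with exceptional holonomy, \emph{Duke Math. J.} 58 (1989), 829--850.
\bibitem{Conti} D.~Conti, Embedding into manifolds with torsion, arXiv:0812.4186.
\bibitem{ContiSalamon} D.~Conti and S.~Salamon, Generalized Killing spinors in dimension 5, \emph{Trans. Amer. Math. Soc.} 359 (2007), 5319--5343.
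\bibitem{DeTurckKazdan} D.~DeTurck and J.~Kazdan, Some regularity theorems in Riemannian geometry, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 249--260.
\bibitem{Doicu} A.~Doicu, Calabi-Yau structures on cotangent bundles, arXiv:1310.7394.
\bibitem{EbenfeltRender} P.~Ebenfelt and H.~Render, On the mixed Cauchy problem with data on singular conics, arXiv:math/0703110.
\bibitem{Feix} B.~Feix, Hyperk\"ahler metrics on cotangent bundles, \emph{J. Reine Angew. Math.} 532 (2001), 33--46.
\bibitem{GerardTahara} R.~G\'erard and H.~Tahara, Holomorphic and singular solutions of nonlinear singular first order partial differential equations, \emph{Publ. RIMS Kyoto Univ.} 26 (1990), 979--1000.
\bibitem{Grauert} H.~Grauert, On Levi's problem and the imbedding of real-analytic manifolds, \emph{Ann. of Math.} 68 (1958), 460--472.
\bibitem{HarveyLawson} R.~Harvey and H.~B. Lawson, Calibrated geometries, \emph{Acta Math.} 148 (1982), 47--157.
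\bibitem{Hitchin} N.~Hitchin, Stable forms and special metrics, \emph{Contemp. Math.} 288 (2001), 70--89.
\bibitem{Kaledin} D.~Kaledin, Hyperkaehler structures on total spaces of holomorphic cotangent bundles, arXiv:alg-geom/9710026.
\bibitem{RoblesSalur} C.~Robles and S.~Salur, Calibrated associative and Cayley embeddings, arXiv:0708.1286.
\bibitem{Stenzel} M.~B. Stenzel, Ricci-flat metrics on the complexification of a compact rank one symmetric space, \emph{Manuscripta Math.} 80 (1993), 151--163.
\bibitem{Sweeney} W.~J. Sweeney, The $\delta$-Poincar\'e estimate, \emph{Pacific J. Math.} 20 (1967), 559--570.
\end{thebibliography}

\end{document}
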